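# Modular source for quantum communication with patterning suppressed to any order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We present a design for a Quantum Key Distribution (QKD) source whose sensitivity to modulator drive errors can be suppressed to any order. Existing single-laser sources mitigate the patterning effect by working at stationary points of the optical response, where a phase error $\delta$ still changes the intensity at order $\delta^2$. We show that a $d\times d$ array of phase modulators reduces this change to $O(\delta^{d+1})$, even if every modulator has its own arbitrary error, while the decoy ratio stays fully tunable. The same module prepares any number of intensity levels and the BB84 polarization states, with field error $O(\delta^d)$. We also prove that no feed-forward linear network with $d^2$ modulators reaches a higher order, and that no cascade of polarization modulators, however long, goes beyond the second. All results are analytical.

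## I. Introduction

Decoy-state QKD [1] lets two parties establish a secret key with attenuated laser pulses, and it has been demonstrated from orbit [2]. Using one laser per state exposes the transmitter to side channels [3], which favors a single laser followed by intensity and polarization modulators. Modulators have a finite bandwidth, however, so each pulse retains a trace of earlier settings. This patterning effect [4,5] violates an assumption of the standard decoy analysis, and proofs that include it give rates that fall as the deviations grow [6,7].

The usual hardware remedy is to place each intensity at a stationary point of the optical response. Roberts *et al.* [8] did so for two levels with a fixed ratio. Berra *et al.* [9] made the ratio tunable by following an iPOGNAC polarization modulator [10] with a rotatable polarizer. Multipath [11] and IQ [12] modulators extend the method to more levels, and path selection [13] extends it to polarization. All of these designs leave an intensity error of second order in the drive error. Other approaches reduce the drive error itself [14], or change the transmitter at the cost of post-selection [15] or of phase measurement and feed-forward [16].

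Higher orders are known for optical switches. Mach–Zehnder lattices [17] and the composite-pulse switches of Bulmer, Jones and Walmsley [18] reach them by assuming that all modulators suffer the *same* drive error. Error averaging [19] treats independent errors, but it reduces their variance and does not raise the worst-case order. To our knowledge, no design holds two nonzero intensities beyond second order against arbitrary errors in each modulator.

In this work, we give such a design for every order and show that its order is optimal for its size. The series–parallel layout, its nesting, and the length-times-width count behind our lower bound come from Moore and Shannon's theory of unreliable relays [20]. The new ingredients are a realization by interference, a drive phase that gains one further order in intensity, and proofs that interference offers no shortcut.

Section II describes the error model and the source. Section III proves the error bounds and the two optimality results, and closes with their use in QKD.

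## II. Setup

### A. Drive errors

By a *network* we mean a loop-free arrangement of static, passive linear optics and $N$ phase modulators, each acting on one mode. Repeated passes through a device count as separate modulators. Interfering paths are matched in delay.

A *setting* is a list $p=(p_1,\dots,p_N)$ of nominal phases. The applied phases are $p_j+\varepsilon_j$, and we assume only that

$$|\varepsilon_j|\le\delta\le\pi. \tag{1}$$

The errors may differ between modulators and may depend on the entire sequence of settings. Let $f$ be the output amplitude. We say that the *intensity has order $K$* at $p$ if $|f(p+\varepsilon)|^2-|f(p)|^2=O(\delta^K)$ uniformly under (1). The *field has order $K$* if the same holds for $f(p+\varepsilon)-f(p)$.

Up to a global phase, an iPOGNAC has Jones matrix $\mathrm{diag}(1,e^{i\phi})$. With signal and decoy intensities $\mu>\nu$, the modulator of Ref. [9] emits $\mu\cos^2(\phi/2)+\nu\sin^2(\phi/2)$. Its worst relative deviation is therefore

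$$(\mu/\nu-1)\sin^2(\delta/2). \tag{2}$$

### B. Intensity modulation

Fix $d\ge1$ and a drive phase $\theta\in(0,\pi]$ such that

$$d\theta\ \text{ is an odd multiple of }\pi. \tag{3}$$

One may always take $\theta=\pi/d$, and for odd $d$ also $\theta=\pi$. Write $\beta=\theta/2$. All modulators of an array receive the same bit $b\in\{0,1\}$ and have nominal phase $b\theta$.

A *cell* is a two-arm interferometer with one modulator, dark at zero phase. Its normalized transmission is

$$x=\frac{e^{i(b\theta+\varepsilon)}-1}{e^{i\theta}-1}, \tag{4}$$

which equals $b$ when $\varepsilon=0$. A *row* consists of $d$ cells in series, together with a static bypass that cancels their output when $b=1$. The *array* consists of $d$ rows in series, and its normalized transmission is

$$G=\prod_{j=1}^d\Big(1-\prod_{k=1}^d x_{jk}\Big). \tag{5}$$

Nominally $G=1-b$. When $b=0$, light must leak through $d$ dark cells to disturb the output. When $b=1$, it must leak through $d$ dark rows.

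One more bypass gives the intensity modulator,

$$f=\sqrt\mu-(\sqrt\mu-\sqrt\nu)\,G, \tag{6}$$

which emits the signal for $b=1$ and the decoy for $b=0$. For $d=1$ this reproduces the response of Ref. [9].

No gain is needed. If $f_i$ are passive transmissions, beamsplitters and static phases realize $\sum_i c_if_i$ up to the constant factor $1/\sum_i|c_i|$. The array thus transmits $G/(1+\sin^{-d}\beta)^{d}$. For $\nu/\mu=0.3$ and lossless components, the signal is attenuated by about 14 dB for $(d,\theta)=(2,\pi/2)$ and 13 dB for $(3,\pi)$. This loss replaces part of the attenuation to the single-photon level.

### C. Modular QKD source

Let $a_0,\dots,a_{m-1}$ be real target amplitudes or real Jones vectors. We combine a bypass and $m-1$ arrays in parallel, with static polarization optics in each arm, to obtain

$$a=a_0+\sum_{r=1}^{m-1}(a_r-a_0)\,G_r. \tag{7}$$

To emit $a_t$, array $t$ receives $b=0$ and the others receive $b=1$. To emit $a_0$, all receive $b=1$. Weighted parallel arms are also used in Refs. [11–13].

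The source consists of two such modules in series. The first selects one of $m$ intensities, which may include vacuum. The second selects one of $m'$ polarizations. The BB84 states lie on a great circle of the Poincaré sphere, so they are real Jones vectors up to fixed wave plates. The source uses $(m+m'-2)d^2$ modulators, which is $3d^2$ for the three-state, one-decoy protocol of Ref. [9].

## III. Results

### A. Tunability of the intensity

The ratio can be set with a polarizer, as in Ref. [9]. We send the final bypass into $|H\rangle$ and the array into $|V\rangle$, so that the field is proportional to $|H\rangle-G|V\rangle$. A polarizer at angle $\alpha$ transmits $\cos\alpha-G\sin\alpha$. This has the form (6), with

$$\nu/\mu=(1-\tan\alpha)^2. \tag{8}$$

The range $0\le\alpha\le\pi/4$ covers every ratio without changing the drive. The levels in (7) are likewise set independently by the static weights.

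### B. Patterning effect mitigation

Define $s=\sin(\delta/2)/\sin\beta$, $T=(1+s)^d-1$, and

$$
\begin{aligned}
E_0&=(1+s^d)^d-1, & R_0&=\tfrac12d^2\delta s^d+E_0-ds^d,\\
E_1&=T^d, & R_1&=\tfrac12d\,\delta\,T^{d-1}\sum_{k=1}^d ks(1+s)^{k-1}.
\end{aligned} \tag{9}
$$

For fixed $d$, we have $E_b=O(\delta^d)$ and $R_b=O(\delta^{d+1})$.

**Lemma 1.** *Under (1) and (3), the error $e=G-(1-b)$ satisfies $|e|\le E_b$ and $|\mathrm{Re}\,e|\le R_b$.*

*Proof.* Condition (3) gives $e^{id\beta}=\pm i$. For $b=0$,

$$x=e^{-i\beta}e^{i\varepsilon/2}\,\frac{\sin(\varepsilon/2)}{\sin\beta}.$$

Each row product $y_j=\prod_kx_{jk}$ therefore equals $i\rho e^{i\Phi}$, with $\rho$ real, $|\rho|\le s^d$ and $|\Phi|\le d\delta/2$. Hence $|\mathrm{Re}\,y_j|\le s^d d\delta/2$. In the expansion of $e=\prod_j(1-y_j)-1$, the terms of degree at least two have total modulus at most $E_0-ds^d$. Both bounds follow.

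For $b=1$,

$$x=e^{i\varepsilon/2}\frac{\sin(\beta+\varepsilon/2)}{\sin\beta},\qquad 1-x=-e^{i\beta}e^{i\varepsilon/2}\frac{\sin(\varepsilon/2)}{\sin\beta},$$

so $|1-x|\le s$ and $|x|\le1+s$. Write each row as

$$1-\prod_kx_{jk}=\sum_{k=1}^d(1-x_{jk})\prod_{l<k}x_{jl}.$$

The $k$-th term is $e^{i\beta}\rho e^{i\Phi}$, with $\rho$ real, $|\rho|\le w_k:=s(1+s)^{k-1}$ and $|\Phi|\le k\delta/2$.

Multiplying the rows gives one term for each choice $(k_1,\dots,k_d)$. Its modulus is at most $\prod_jw_{k_j}$. Because $e^{id\beta}$ is imaginary, its real part is at most $\frac\delta2(\sum_jk_j)\prod_jw_{k_j}$ in modulus. Summing over all choices, with $\sum_kw_k=T$, gives $E_1$ and $R_1$. ∎

The leading error is thus in quadrature with the nominal field in both settings, so it does not contribute to the intensity at order $d$.

**Theorem 1.** *Let $\Lambda=\sum_r\|a_r-a_0\|$, $E=\max_bE_b$ and $R=\max_bR_b$. For every target $a_t$ and all errors obeying (1), the module (7) emits a field $a$ with*

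$$\|a-a_t\|\le\Lambda E,\qquad \big|\|a\|^2-\|a_t\|^2\big|\le2\|a_t\|\Lambda R+\Lambda^2E^2. \tag{10}$$

*For $m=2$, one may use the $E_b$ and $R_b$ of the chosen bit. In particular, the field has order $d$ and the intensity has order $d+1$.*

*Proof.* We have $a-a_t=\sum_r(a_r-a_0)e_r$. Since the targets are real,

$$\|a\|^2-\|a_t\|^2=2\sum_r a_t\cdot(a_r-a_0)\,\mathrm{Re}\,e_r+\|a-a_t\|^2.$$

Now apply Lemma 1 and use $2d\ge d+1$. ∎

The outputs of the two modules multiply, so the complete source has the same orders. By contrast, the polarization emitted by an iPOGNAC has a first-order error.

Table I evaluates (2) and (10). Its last two columns correspond roughly to the phase deviations measured at 500 MHz and 1 GHz in Ref. [13].

| Design | $\delta=0.01\pi$ | $\delta=0.02\pi$ | $\delta=0.04\pi$ |
|---|---|---|---|
| Ref. [9], exact | $5.8\times10^{-4}$ | $2.3\times10^{-3}$ | $9.2\times10^{-3}$ |
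| $d=2$, $\theta=\pi/2$, upper bound | $8.8\times10^{-5}$ | $7.3\times10^{-4}$ | $6.2\times10^{-3}$ |
| $d=3$, $\theta=\pi$, upper bound | $9.5\times10^{-6}$ | $1.6\times10^{-4}$ | $2.9\times10^{-3}$ |

*Table I. Worst-case relative intensity deviation for $\nu/\mu=0.3$, with ideal static optics.*

Patterning in a linear driver is proportional to the voltage swing, and the $d=2$ array needs only half the swing of Ref. [9]. In that case its entries should be compared with the first row one column to the right. This gives reductions by factors of about 26 and 12, using four modulators.

Static imperfections limit these gains. Suppose the couplers and biases have errors of size $\kappa$. Each dark cell or row then transmits $O(\delta+\kappa)$, and every error term in (5) still contains $d$ such factors. For $d\ge2$, the terms that involve both kinds of error are therefore $O(\kappa\delta(\delta+\kappa)^{d-2})$. Terms without drive errors only shift the levels, independently of the pattern. The pattern-dependent intensity change is

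$$O\big(\delta^{d+1}+\kappa\delta(\delta+\kappa)^{d-2}\big), \tag{11}$$

so the full order is retained when $\kappa=O(\delta^2)$.

### C. Number of modulators

We now show that no other network does substantially better.

**Theorem 2.** *Consider a network with $N$ modulators, one output mode, and two settings $p$ and $q$.*

*(a) If $f(p)\ne f(q)$ and the field has order $d$ at both settings, then $N\ge d^2$.*

*(b) If $|f(p)|$ and $|f(q)|$ are nonzero and distinct, and the intensity has order $d+1$ at both settings, then $N\ge d^2-d+1$.*

Part (a) is attained by Theorem 1. By part (b), intensity order $d+2$ requires at least $d^2+d+1$ modulators. Hence **for $d^2\le N\le d^2+d$ the best possible intensity order is exactly $d+1$**, and the array attains it.

The proof uses an expansion in optical paths. Number the modulators in causal order, with $0$ for the input and $N+1$ for the output. For $i<j$, let $t_{ij}$ be the transmission from $i$ to $j$ with all phases at $p$.

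Put $z_j=e^{i\varepsilon_j}$ and $D_j=z_j-1$. The error of modulator $j$ acts as $1+D_j\Pi_j$, where $\Pi_j$ is the rank-one projector on its mode. Expanding the product gives, for errors of any size,

$$f=\sum_Sf_S\prod_{j\in S}D_j,\qquad f_S=t_{0j_1}t_{j_1j_2}\cdots t_{j_n,N+1}, \tag{12}$$

where $S=\{j_1<\dots<j_n\}$ and $f_\emptyset=f(p)=:A$. We call a nonempty $S$ with $f_S\neq0$ a *path*. For a set $\sigma$, write $z^\sigma=\prod_{j\in\sigma}z_j$.

**Lemma 2.** *Let $d\ge2$ and $A\ne0$, and let the intensity have order $d+1$ at $p$. Then there is a set $\sigma$ such that $f-Az^\sigma$, as a polynomial in the $D_j$, has no term of degree less than $d$. In particular, changing fewer than $d$ phases by any amounts leaves $|f|$ unchanged.*

*Proof.* If only $z_j$ varies, then $f=c+c'z_j$ and

$$|f|^2=|c|^2+|c'|^2+2\,\mathrm{Re}(\bar cc'e^{i\varepsilon_j}).$$

The first two derivatives vanish at $\varepsilon_j=0$, so $\bar cc'=0$. Thus $f=A$ or $f=Az_j$. Let $\sigma$ collect the indices of the second kind. Then $f-Az^\sigma$ has no constant or linear term.

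Suppose that a nonzero term of lowest degree is $r\prod_{j\in S}D_j$, with $2\le n=|S|\le d-1$. Take $\varepsilon_j=-\tau$ on $S\cap\sigma$, $\varepsilon_j=\tau$ on $S\setminus\sigma$, and zero elsewhere. With $P=\prod_{j\in S}2\sin(\varepsilon_j/2)$ and $\gamma=i^n\bar Ar$,

$$|f|^2-|A|^2=P\big[2\,\mathrm{Re}(\gamma e^{in\tau/2})+|r|^2P\big].$$

Since $P$ has exact order $\tau^n$, the bracket must be $O(\tau^2)$. But it equals $2\,\mathrm{Re}\,\gamma-n\tau\,\mathrm{Im}\,\gamma+O(\tau^2)$. Hence $\gamma=0$, a contradiction. ∎

*Proof of Theorem 2.* Call a set of modulators *blocking* if holding them at their phases in $p$ fixes $f$ in case (a), or $|f|$ in case (b), whatever the other phases are.

Every blocking set has at least $d$ elements (for $d\geq 2$ in case (b)). Otherwise, use the phases of $p$ on that set and those of $q$ elsewhere. This setting gives the value belonging to $p$. It also differs from $q$ in fewer than $d$ places, so it gives the value belonging to $q$, by (12) or Lemma 2 applied at $q$. This is a contradiction.

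Let $\ell(j)$ be the smallest number of modulators, including $j$, on a route of nonzero $t$'s from the input to $j$. Define the disjoint layers $L_i=\{j:\ell(j)=i\}$. Along a path, $\ell$ starts at 1 and increases by at most 1 per step. A path containing a modulator with $\ell\ge i$ therefore meets $L_i$.

(a) Every path has at least $d$ elements. If $j$ ends a path, then a shortest route to $j$ is also a path, so $\ell(j)\ge d$. Every path thus meets each of $L_1,\dots,L_d$. By (12), these $d$ disjoint sets are blocking, and $N\ge d^2$.

(b) The case $d=1$ is trivial. For $d=2$ and $N\le2$, some setting differs from each of $p$ and $q$ in at most one place, which contradicts Lemma 2.

Let $d\ge3$. For $i,j\in\sigma$ with $i<j$, Lemma 2 gives

$$t_{0j}t_{j,N+1}=A,\qquad t_{0i}t_{ij}t_{j,N+1}=A.$$

Hence $\sigma\subseteq L_1$ and $t_{0i}t_{ij}=t_{0j}$. Telescoping in (12) gives $f_S=A$ for every $S\subseteq\sigma$. So $f$ equals $Az^\sigma$ plus the contributions of the paths not contained in $\sigma$, which we call *stray*. Each stray path has at least $d$ elements, and any set that meets all stray paths is blocking.

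Let $j$ be the last element outside $\sigma$ on a stray path. If $j$ ends the path, then $\ell(j)\ge d$, as in (a). Otherwise it is followed by some $i\in\sigma$. A shortest route to $j$, followed by $i$, is again a stray path, because $t_{i,N+1}\ne0$. Thus $\ell(j)\ge d-1$ in both cases, and $L_1,\dots,L_{d-1}$ are blocking.

If $\sigma$ is empty, $L_d$ is blocking too and $N\ge d^2$. Otherwise choose $i_0\in\sigma$. A stray path avoiding $L_1\setminus\{i_0\}$ starts at $i_0$ and contains no other element of $\sigma$. It therefore ends outside $\sigma$ and meets $L_d$. Consequently

$$(L_1\setminus\{i_0\})\cup L_d,\quad L_2,\ \dots,\ L_{d-1}$$

are $d-1$ disjoint blocking sets, none of which contains $i_0$. Hence $N\ge d(d-1)+1$. ∎

### D. Cascaded polarization modulators

It would be simpler to place several iPOGNACs in series. A general cascade has amplitude

$$f=\chi Z_NM_{N-1}\cdots M_1Z_1\psi,\qquad Z_j=\mathrm{diag}(1,e^{i\phi_j}). \tag{13}$$

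Here $\psi$ is the input state, $\chi$ is the output analyzer, and the $M_j$ are arbitrary static Jones matrices. This class includes partial polarizers and the two-mode lattices of Refs. [17,18].

**Theorem 3.** *No cascade has intensity order 3 at two settings with distinct nonzero intensities.*

*Proof.* Take a counterexample with settings $p,q$ and minimal $N$. If some $M_j$ is singular, $f$ factors into two shorter cascades. Both have order 3 and one has distinct intensities, contradicting minimality. So all $M_j$ are invertible.

*Step 1: eigenstates.* At each position along the cascade, let $u_p$ be the polarization arriving from the input in setting $p$. Let $v_p$ be the polarization that the rest of the cascade would extinguish. They are distinct, since $f(p)\ne0$.

By Lemma 2, $f$ is a monomial in each $z_j$ when only that phase varies. Each modulator therefore has $u_p$ or $v_p$ as an eigenstate, and we call it *$u$-type* or *$v$-type* for $p$ accordingly. The first modulator is not $u$-type and the last is not $v$-type. Otherwise that modulator would contribute only a global phase and could be removed.

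Use Jones bases transported by the nominal optics of $p$, in which the field is $(1,0)^T$ and the analyzer is $A(1,0)$. Give the state $(1,\zeta)^T$ the coordinate $\zeta_p=\zeta$, so that $u_p$ is at $0$ and $v_p$ is at $\infty$. A $v$-type modulator has eigenstates $\{\infty,\xi\}$, and a $u$-type modulator has eigenstates $\{0,1/\eta\}$. Up to a global phase, their errors act as $1+(e^{\pm i\varepsilon}-1)Q$, with

$$Q=\begin{pmatrix}0&0\\-\xi&1\end{pmatrix}\quad\text{and}\quad Q=\begin{pmatrix}0&\eta\\0&1\end{pmatrix},$$

respectively. Errors on a $v$-type modulator $k$ and a later $u$-type modulator $l$ give

$$|f/A|=\big|1-\xi_k\eta_l(e^{\pm i\varepsilon_k}-1)(e^{\pm i\varepsilon_l}-1)\big|.$$

Order 3 forces $\mathrm{Re}(\xi_k\eta_l)=0$. Since $\xi_1\ne0$ and $\eta_N\ne0$, we can rescale $\zeta_p$ so that every $\xi$ is real and every $\eta$ is imaginary. We obtain:

(∗) In the coordinate $\zeta_p$, the eigenstates of each modulator are either $\infty$ and a finite real number, or $0$ and a finite nonzero imaginary number.

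The same holds for $q$, with a coordinate $\zeta_q$.

*Step 2: locating the change of intensity.* Switch the modulators from $p$ to $q$ one at a time, starting at the input. The modulus of $f$ is unchanged when the switched modulator is $v$-type for $p$ or $u$-type for $q$. Since $|f(p)|\ne|f(q)|$, some modulator is neither. It is then $u$-type for $p$ but not for $q$, so $u_p\ne u_q$ at its input.

We may therefore let $l$ be the first modulator that has $u_p\ne u_q$ at its input and is not $v$-type for both settings. By symmetry, assume it is not $v$-type for $p$.

Let $k<l$ be the last modulator before $l$ with $u_p=u_q$ at its input. It separates these two states, so they are not eigenstates of it. Thus modulators $k,\dots,l-1$ are all $v$-type for both settings.

*Step 3: contradiction.* Suppose first that $v_p\ne v_q$ at the input of $l$. These are then the two eigenstates of each of $k,\dots,l-1$. Along this stretch, $v_q$ has a constant coordinate $\zeta_p=\xi$, which is real and finite by (∗). It is nonzero because $u_q\neq v_q$ and $u_q$ starts at $0$.

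Each modulator in the stretch rotates the coordinate of $u_q$ about $\xi$. At the input of $l$, therefore,

$$\zeta_p(u_q)=\xi(1-w),\qquad |w|=1,\ w\ne1.$$

Both $u_q$ and $v_q$ have finite coordinates with nonzero real part. One of them must be an eigenstate of $l$, which contradicts (∗) because $l$ is not $v$-type for $p$.

Suppose instead that $v_p=v_q$ at the input of $l$. Then $l$ is $v$-type for neither setting, so its eigenstates are $u_p$ and $u_q$. By (∗), both $y=\zeta_p(u_q)$ and $\zeta_q(u_p)$ are imaginary and nonzero.

The two coordinates share the point at infinity, so $\zeta_q=c(\zeta_p-y)$. Since $\zeta_q(u_p)=-cy$, the constant $c$ is real. The finite eigenstate of modulator $l-1$, carried to the input of $l$, is real in both coordinates by (∗). This forces $y$ to be real, a contradiction. ∎

The modulator of Ref. [9] thus already has the best order available to any cascade. The bypasses in (5), or some other route outside the two polarization modes, are necessary to improve on it.

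### E. QKD operation

The analysis of Zapatero *et al.* [6] takes two source parameters: the correlation range and the maximum relative intensity deviation. For every nonzero level, Eq. (10) bounds the latter by $O(\delta^{d+1})$ in place of $O(\delta^2)$. The bound holds for all histories, without a model of the driver's memory.

The error can also be made arbitrarily small at fixed $\delta$, by nesting as in Ref. [20]. The bounds $E_0$ and $E_1$ use only $|x-b|\le s$, and do not need (3). Start from cells with $\theta=\pi$, and use $1-G$ of a $2\times2$ array as the cell of the next level. For $s\le1/5$, each level maps the error bound $s$ to at most $(2s+s^2)^2\le5s^2$. After $r$ levels there are $N=4^r$ modulators, and

$$|e|\le\tfrac15\big(5\sin(\delta/2)\big)^{\sqrt N}. \tag{14}$$

This tends to zero for every $\delta\le0.4$ rad.

Suppose that the source emits $n$ phase-randomized coherent pulses, each with field error at most $\Delta$ in photon-number amplitude units. For fixed settings, laser phases and drive errors, the real and ideal pulse trains have squared overlap at least $e^{-n\Delta^2}$. Their trace distance is at most $\sqrt n\,\Delta$. By convexity, the same bound holds for the averaged states, including the record of the settings.

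A protocol that is $\epsilon_{\rm sec}$-secure with the ideal source is then $(\epsilon_{\rm sec}+2\sqrt n\,\Delta)$-secure with the real one, by the triangle inequality. By (14), $O(\log^2(n/\epsilon_{\rm sec}))$ modulators make the added term at most $\epsilon_{\rm sec}$, for correlations of any range. This last result is one of principle, since it assumes exact static optics and tolerates a large internal loss.

## IV. Conclusions

We have described a modular QKD source that suppresses the patterning effect to any order, in both intensity and polarization, under arbitrary errors in each modulator. Four modulators give a cubic intensity error and nine give a quartic one, with a freely tunable decoy ratio. These orders are optimal for those numbers of modulators.

The design has not been built or simulated. Its main cost is that the nested interferometers are not self-compensating and must be stabilized to the accuracy indicated by (11), which favors an integrated implementation. Theorem 3 shows that a cascade of iPOGNACs cannot avoid this cost. The design addresses drive errors only, so isolation against injected light is still required.

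Two counting questions remain open. The minimum number of modulators for intensity order $d+1$ is determined only to lie between $d^2-d+1$ and $d^2$, and we do not know the optimal dependence on the number of levels.
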